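\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\inorm}[1]{{\lvert #1\rvert}_{\infty}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[An elementary proof of a formula for Goss $L$-values]
{An elementary proof of Gezm\.{i}\c{s}'s formula for Goss $L$-series of
Drinfeld modules of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

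\begin{abstract}
Gezmi\c{s} evaluated the Goss $L$-series of a rank 2 Drinfeld module with
constant coefficients at the integers $n+1$ with $n\geq 1$ and $2n+1\leq q$,
using the class number formula for $t$-modules. We prove his formula, for all
$1\leq n\leq q-1$, directly from the Euler product. The proof rests on one
telescoping sum and on the fact that a polynomial vanishing at infinity is zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $A:=\Fq[\theta]$, $K:=\Fq(\theta)$ and $K_\infty:=\Fq((1/\theta))$, with the
norm $\inorm{f}:=q^{\deg f}$. Put $\ell_i:=\theta-\theta^{q^i}$ for $i\geq 1$
and $L_i:=\ell_1\cdots\ell_i$ for $i\geq 0$. Throughout, an empty product is the
identity and $v$ denotes a monic irreducible element of $A$. The oldest
evaluation of an Euler product over $A$ comes from the power sums of Carlitz
\cite{C35}:
\begin{equation}\label{E:carlitz}
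\prod_v\bigl(1-v^{-n}T^{\deg v}\bigr)^{-1}=\sum_{i\geq 0}\frac{T^i}{L_i^n},
\qquad 1\leq n\leq q.
\end{equation}
At $T=1$ it equates a zeta value with a polylogarithm.

Gezmi\c{s} \cite[Thm.~1.1]{G21} found a counterpart for the $L$-series which
Goss \cite{Goss} attached to a Drinfeld module of rank 2. His proof determines
the class module and the unit module of a $t$-module of dimension $2n+1$,
applies the class number formula of Taelman and Fang \cite{T12,Fang}, and
reduces the regulator to a $2\times 2$ determinant by results of Angl\`es, Ngo
Dac and Tavares Ribeiro \cite{ANT}. Gezmi\c{s} and Green \cite[Thm.~1.11]{GG}
recently generalized this strategy and obtained determinant formulas for dual
Goss $L$-values in any rank at the integers $0,\dots,q-1$. The class number
formula itself has been revisited and extended by Caruso, Gazda and Lucas
\cite{CGL}.

We show that Gezmi\c{s}'s formula is a matrix version of \eqref{E:carlitz},
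which can be checked by comparing the poles of its two sides. No class number
formula, trace formula or higher dimensional $t$-module is needed.

\subsection{Drinfeld $A$-modules and $L$-series}
Fix $a\in\Fq$ and $b\in\Fq^\times$. Let $\phi:A\to K[\tau]$, where
$\tau c=c^q\tau$, be the Drinfeld $A$-module with
\begin{equation}\label{E:phi}
\phi_\theta=\theta+a\tau+b\tau^2 .
\end{equation}
Its logarithm $\log_\phi=\sum_{i\geq0}\gamma_i\tau^i$ is determined by
$\gamma_0=1$ and $\theta\log_\phi=\log_\phi\phi_\theta$.

For a polynomial $f$ in a new variable $t$, or a matrix of such polynomials,
$f^{(j)}$ is obtained by raising all coefficients to the power $q^j$. The
$t$-motive of $\phi$ is $M_\phi=K[t]m_1\oplus K[t]m_2$, where
$\tau(fm)=f^{(1)}\tau m$ and
\[
\tau m_1=m_2,\qquad \tau m_2=b^{-1}\bigl((t-\theta)m_1-am_2\bigr).
\]
For each monic irreducible $w\in\Fq[t]$, the group $\Gal(K^{\sep}/K)$ acts on
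\[
T_w:=\varprojlim_k\,\bigl((M_\phi/w^kM_\phi)\otimes_K K^{\sep}\bigr)^{\tau=1}.
\]
If $w\neq v(t)$, the action is unramified at $v$, and the geometric Frobenius
$\Frob_v$ gives a polynomial $P_v(X):=\det(1-X\Frob_v\mid T_w)\in\Fq[t][X]$ which
does not depend on $w$ (see Lemma \ref{L:local}). As in \cite{G21}, the Goss
$L$-series is
\[
L(M_\phi,s):=\prod_v\Bigl(P_v\bigl(v(t)^{-s}\bigr)\big|_{t=\theta}\Bigr)^{-1}
\]
for those integers $s$ at which the product converges in $K_\infty$.

\subsection{The Main Result}
Following El-Guindy and Papanikolas \cite{EP13}, call $(S_1,S_2)$ a shadowed
partition of $i$ if $\{0,\dots,i-1\}$ is the disjoint union of $S_1$, $S_2$ and
$S_2+1$. Let $\mathcal{P}_2^1(i)$ be the set of those with $0\in S_1$, and put
\begin{equation}\label{E:F}
F_i:=\sum_{(S_1,S_2)\in\mathcal{P}_2^1(i)}
\frac{a^{|S_1|-1}\,b^{|S_2|}}
{\prod_{j\in S_1}\ell_{j+1}\prod_{j\in S_2}\ell_{j+2}},
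\end{equation}
so that $F_0=0$. Because $a^q=a$ and $b^q=b$, these are the elements $F_i$ of
\cite[\S1.3]{G21}. The following theorem contains \cite[Thm.~1.1]{G21}, which is
the case $2n+1\leq q$.

\begin{theorem}\label{T:main}
Let $\phi$ be as in \eqref{E:phi}. For every integer $n$ with
$1\leq n\leq q-1$, the product and the series below converge in $K_\infty$, and
\begin{multline*}
L(M_\phi,n+1)
=\bigg(\sum_{i=0}^{\infty}\frac{(-1)^{i}b^{-i}\gamma_i}{L_i^{n}}\bigg)
\bigg(1+\sum_{i=1}^{\infty}\frac{(-1)^{i}b^{-(i-1)}F_{i-1}}{L_i^{n}}\bigg)\\
-\bigg(\sum_{i=1}^{\infty}\frac{(-1)^{i}b^{-(i-1)}\gamma_{i-1}}{L_i^{n}}\bigg)
\bigg(\sum_{i=0}^{\infty}\frac{(-1)^{i}b^{-i}F_i}{L_i^{n}}\bigg).
\end{multline*}
\end{theorem}

The proof has three steps, one in each of the remaining sections.
\begin{itemize}
\item[(I)] In \S2, we write both sides in terms of one $2\times2$ matrix
$B(x)$. The right side involves the products
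$B(\theta-z^q)\cdots B(\theta-z^{q^i})$ with $z=\theta$. The Euler factor at $v$
involves the same products with $z=\alpha$, a root of $v$.
\item[(II)] In \S3, we collect such products in a generating series
$\Lambda_z$. Since $\theta^{q^i}-\alpha^{q^i}$ vanishes to order $q^i$ at
$\alpha$, the quotient $\Lambda_\theta\Lambda_\alpha^{-1}$ turns out to have no
pole there (Proposition~\ref{P:regular}).
\item[(III)] In \S4, we deduce that $\det\Lambda_\theta$ divided by the Euler
product has polynomial coefficients. Apart from the constant term they vanish at
infinity, so this quotient is $1$ (Theorem \ref{T:product}).
\end{itemize}

\begin{remark}
The plan of combining integrality at every prime with an estimate at infinity is
taken from Anderson's proof of log-algebraicity \cite{And96}. Chang, El-Guindy
and Papanikolas \cite{CEP} extended that theorem to Drinfeld modules of any rank,
and so reached the $L$-value corresponding to $n=0$. Anderson's trace formula
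\cite{And00}, which we do not use, also turns Euler products into determinants.
The two lemmas of \S2 are known and are reproved for completeness, and the range
$n\leq q-1$ already occurs in \cite{GG}. Our contribution is the comparison in
\S3 and the proof that results from it.
\end{remark}

\section{Preliminaries}

We set
\[
B(x):=-\frac1b\begin{pmatrix}0&1\\ bx&a\end{pmatrix}\in\Mat_2(\Fq[x]),
\qquad\text{so that}\quad \det B(x)=-x/b .
\]

\subsection{The Euler factors}
The basis $e_1:=-am_1-bm_2$, $e_2:=m_1$ of $M_\phi$ satisfies
$\tau e_1=-(t-\theta)e_2$ and $\tau e_2=-b^{-1}(e_1+ae_2)$. On columns of
coordinates in this basis, $\tau$ is therefore the map
$f\mapsto B(t-\theta)f^{(1)}$. The next lemma is the standard description of an
Euler factor at a prime of good reduction (cf.\ \cite[\S1.2]{CG}).

\begin{lemma}\label{L:local}
Let $v$ have degree $d$, let $\alpha\in\Fbar$ be a root of $v$, and let
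$w\neq v(t)$. Then $T_w$ is unramified at $v$, and
\[
P_v(X)=\det\bigl(\Id-XB(t-\alpha^q)B(t-\alpha^{q^2})\cdots
B(t-\alpha^{q^d})\bigr).
\]
\end{lemma}

\begin{proof}
Let $R\subset K^{\sep}$ be a strict henselization of $A$ at $v$, with residue map
$R\to\Fbar$ sending $\theta$ to $\alpha^q$. Fix $k\geq1$. Since $w(\theta)$ is a
unit of $R$, the matrix $B(t-\theta)$ is invertible over $R[t]/(w^k)$. Lang's
theorem \cite{Lang} says that $U\mapsto U(U^{(1)})^{-1}$ is surjective on the
connected group $\GL_2(\Fbar[t]/(w^k))$. Thus the equation
\[
U=B(t-\theta)U^{(1)}
\]
has an invertible solution $\overline U$ over the residue field. Its Jacobian is
the identity, so Hensel's lemma lifts $\overline U$ to a solution
$U\in\GL_2(R[t]/(w^k))$.

A vector $Uc$ is fixed by $\tau$ exactly when $c=c^{(1)}$. Hence the columns of
$U$ form a basis of the $\tau$-invariants modulo $w^k$, and inertia fixes them.
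If $g$ is the matrix of $\Frob_v$ in this basis, then
$\overline U^{(d)}=\overline Ug^{-1}$. Iterating the equation gives
$\overline U=B(t-\alpha^q)\cdots B(t-\alpha^{q^d})\overline U^{(d)}$, so this
product of $d$ matrices equals $\overline Ug\overline U^{-1}$. The formula
therefore holds modulo $w^k$ for every $k$.
\end{proof}

\subsection{The logarithm coefficients}
We extend our two sequences by $\gamma_{-1}:=0$ and $F_{-1}:=b^{-1}$.

\begin{lemma}[{cf.\ \cite[Prop.~3.2, Cor.~3.3]{G21}}]\label{L:coeff}
For every $i\geq0$,
\[
B(\ell_1)\cdots B(\ell_i)=(-b)^{-i}L_i
\begin{pmatrix}bF_{i-1}&F_i\\ b\gamma_{i-1}&\gamma_i\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Both $y=\gamma$ and $y=F$ satisfy $\ell_iy_i=ay_{i-1}+by_{i-2}$ for $i\geq1$. For
$\gamma$, compare the coefficients of $\tau^i$ in
$\theta\log_\phi=\log_\phi\phi_\theta$. For $F$, the cases $i=1,2$ read
$F_1=1/\ell_1$ and $F_2=a/(\ell_1\ell_2)$. If $i\geq3$, an element of
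$\mathcal P_2^1(i)$ has either $i-1\in S_1$ or $i-2\in S_2$. Deleting this index
identifies the two kinds with $\mathcal P_2^1(i-1)$ and $\mathcal P_2^1(i-2)$,
and removes a factor $a/\ell_i$, respectively $b/\ell_i$, from the summand in
\eqref{E:F}. This proves the recurrence, which can be written as
\[
(by_{i-2},\ y_{i-1})\,B(\ell_i)=-b^{-1}\ell_i\,(by_{i-1},\ y_i).
\]
The lemma follows by induction, both sides being $\Id$ when $i=0$.
\end{proof}

\section{The Analysis of the Poles}

In this section and in \S4.1, we fix $r\geq1$ and any matrix of the form
\begin{equation}\label{E:Phi}
\Phi(x)=C_1x^{-1}+\dots+C_qx^{-q},\qquad C_1,\dots,C_q\in\Mat_r(\Fq).
\end{equation}
For $z=\theta$ or $z\in\Fbar$, we define
\[
\Lambda_z:=\sum_{i\geq0}\Phi(\theta-z^q)\Phi(\theta-z^{q^2})\cdots
\Phi(\theta-z^{q^i})\,T^i\in\GL_r\bigl(\Fbar(\theta)[[T]]\bigr).
\]
For a prime $v$ of degree $d$ with a root $\alpha\in\Fbar$, we define
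\[
E_v(T):=\det\bigl(\Id-T^d\,\Phi(\theta-\alpha^q)\cdots
\Phi(\theta-\alpha^{q^d})\bigr).
\]
Replacing $\alpha$ by $\alpha^q$ permutes the $d$ factors cyclically. So $E_v$
does not depend on the root chosen, and it lies in $1+T^dK[T]$.

For the rest of the section we fix $v$ and $\alpha$, and put $u:=\theta-\alpha$.
Let $\cO_\alpha\subset\Fbar(\theta)$ be the ring of rational functions with no
pole at $\alpha$, and let $\cR:=\Mat_r(\cO_\alpha[[T]])$. We abbreviate
\[
\Phi_i:=\Phi(\ell_i),\qquad \Psi_i:=\Phi(\theta-\alpha^{q^i}),\qquad
Y_i:=\Lambda_{\alpha^{q^i}}=\sum_{j\geq0}\Psi_{i+1}\cdots\Psi_{i+j}T^j .
\]
The sequences $\Psi_i$ and $Y_i$ have period $d$. For $i\geq1$, the polynomials
$\ell_i$ and $\theta-\alpha^{q^i}$ have a simple zero at $\alpha$ if $d\mid i$,
and are units of $\cO_\alpha$ otherwise. Hence
\begin{equation}\label{E:poles}
\Phi_i,\Psi_i\in u^{-q}\cR\ \text{ for all } i\geq1,\qquad
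\Psi_1,\dots,\Psi_{d-1}\in\cR .
\end{equation}

\begin{lemma}\label{L:close}
Let $i\geq1$. Then $\Phi_i-\Psi_i$ lies in $u^{q^i}\cR$ if $d\nmid i$, and in
$u^{q^i-q}\cR$ if $d\mid i$.
\end{lemma}

\begin{proof}
We have $\ell_i=(\theta-\alpha^{q^i})-u^{q^i}$. If $d\nmid i$, we are thus
evaluating $\Phi$ at two units which agree modulo $u^{q^i}$, and the claim
follows. If $d\mid i$, then $\ell_i^{-k}-u^{-k}=u^{-k}(\epsilon^k-1)$ with
$\epsilon:=(1-u^{q^i-1})^{-1}$. For $k<q$, this has order at least
$q^i-1-k\geq q^i-q$ at $\alpha$. The bound $q^i-q$ also holds for $k=q$, because
$\epsilon^q-1=(\epsilon-1)^q$ has order $q(q^i-1)\geq q^i$.
\end{proof}

\begin{lemma}\label{L:periodic}
We have $E_v\det Y_0\in\cO_\alpha[[T]]$, and $Y_iY_0^{-1}\in u^{-q}\cR$ for all
$i\geq0$.
\end{lemma}

\begin{proof}
By periodicity we may assume $0\leq i<d$. Let $G_i$ be the sum of the first
$d-i$ terms of $Y_i$. Since $Y_d=Y_0$,
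\begin{equation}\label{E:split}
Y_i=G_i+T^{d-i}\,\Psi_{i+1}\cdots\Psi_d\,Y_0 .
\end{equation}
By \eqref{E:poles}, we have $\Psi_{i+1}\cdots\Psi_d\in u^{-q}\cR$ and
$G_i\in\Id+T\cR\subset\cR^\times$. For $i=0$, equation \eqref{E:split} says that
\[
(\Id-T^d\Psi_1\cdots\Psi_d)\,Y_0=G_0 .
\]
Taking determinants gives the first claim. We also get
$Y_0^{-1}=G_0^{-1}(\Id-T^d\Psi_1\cdots\Psi_d)\in u^{-q}\cR$, and multiplying
\eqref{E:split} on the right by $Y_0^{-1}$ gives the second claim.
\end{proof}

We can now compare $\Lambda_\theta$ with $\Lambda_\alpha=Y_0$.

\begin{proposition}\label{P:regular}
We have $\Lambda_\theta\Lambda_\alpha^{-1}\in\cR$ and
$E_v\det\Lambda_\theta\in\cO_\alpha[[T]]$.
\end{proposition}

\begin{proof}
Let $\Pi_i:=T^i\Phi_1\cdots\Phi_i$, so that $\Lambda_\theta=\sum_{i\geq0}\Pi_i$.
From $Y_{i-1}=\Id+T\Psi_iY_i$ we obtain
\[
\Pi_{i-1}+\Pi_iY_i-\Pi_{i-1}Y_{i-1}=T\,\Pi_{i-1}(\Phi_i-\Psi_i)Y_i .
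\]
The sum of the left sides over $i\geq1$ telescopes $T$-adically to
$\Lambda_\theta-Y_0$. Therefore
\begin{equation}\label{E:telescope}
\Lambda_\theta Y_0^{-1}=\Id+\sum_{i\geq1}T^i\,\Phi_1\cdots\Phi_{i-1}\,
(\Phi_i-\Psi_i)\,Y_iY_0^{-1}.
\end{equation}
For every $i\geq1$ we have $(\Phi_i-\Psi_i)Y_iY_0^{-1}\in u^{q^i-q}\cR$. Indeed,
if $d\mid i$, then $Y_i=Y_0$ and this is Lemma \ref{L:close}. If $d\nmid i$, it
follows from Lemmas \ref{L:close} and \ref{L:periodic} together. Moreover
$\Phi_1\cdots\Phi_{i-1}\in u^{-q(i-1)}\cR$ by \eqref{E:poles}. So the $i$-th
summand in \eqref{E:telescope} lies in $u^{q^i-qi}\cR$, which is contained in
$\cR$ because $q^{i-1}\geq i$. This proves the first claim. The second follows
from it and Lemma \ref{L:periodic}, since
$E_v\det\Lambda_\theta=\det(\Lambda_\theta Y_0^{-1})\cdot E_v\det Y_0$.
\end{proof}

\section{The proof of the main result}

\subsection{A product formula}
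The following theorem reduces to \eqref{E:carlitz} when $r=1$ and
$\Phi(x)=x^{-n}$.

\begin{theorem}\label{T:product}
For $\Phi$ as in \eqref{E:Phi}, we have $\prod_vE_v(T)^{-1}=\det\Lambda_\theta$
in $K[[T]]$. Moreover,
\begin{equation}\label{E:value}
\prod_vE_v(1)^{-1}=\det\Big(\sum_{i\geq0}\Phi(\ell_1)\cdots\Phi(\ell_i)\Big),
\end{equation}
where the product and the sum converge with respect to $\inorm{\cdot}$.
\end{theorem}

\begin{proof}
Since $E_v\equiv1\pmod{T^{\deg v}}$, the product
\[
D:=\det\Lambda_\theta\cdot\prod_vE_v=1+\sum_{j\geq1}c_jT^j
\]
converges in $K[[T]]$. Let $\alpha\in\Fbar$ have minimal polynomial $v$. The
coefficients of $E_v\det\Lambda_\theta$ have no pole at $\alpha$ by Proposition
\ref{P:regular}. Neither do those of $E_{v'}$ for $v'\neq v$, as their poles are
roots of $v'$. Since $\alpha$ is arbitrary, every $c_j$ is a polynomial in
$\theta$.

Let $\cB$ be the ring of all $\sum_jf_jT^j\in K[[T]]$ with
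$\inorm{f_j}\leq q^{-j}$ for every $j$. It is $T$-adically closed. By
\eqref{E:Phi}, each matrix $\Phi(\theta-z^{q^i})$ with $i\geq1$ vanishes at
$\theta=\infty$. So all the $E_v$ and all the entries of $\Lambda_\theta$ lie in
$\cB$, and hence $D\in\cB$. For $j\geq1$ the polynomial $c_j$ thus has norm less
than $1$, and must be zero. This proves $D=1$.

Every element of $\cB$ converges at $T=1$, and evaluation there is a ring
homomorphism $\cB\to K_\infty$. For $m\geq1$, the element
$\det\Lambda_\theta\cdot\prod_{\deg v<m}E_v$ of $\cB$ is congruent to $D=1$
modulo $T^m$. Its value at $T=1$ is therefore within $q^{-m}$ of $1$. As
$\inorm{E_v(1)}=1$ for all $v$, letting $m\to\infty$ gives \eqref{E:value}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Take $\Phi(x):=x^{-n-1}B(x)$. It involves only the powers $x^{-n}$ and
$x^{-n-1}$, so it has the form \eqref{E:Phi} for $1\leq n\leq q-1$. If $\alpha$
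is a root of a prime $v$ of degree $d$, then
$\prod_{i=1}^d(\theta-\alpha^{q^i})=v$, and Lemma \ref{L:local} gives
$E_v(1)=P_v(v(t)^{-n-1})|_{t=\theta}$. By \eqref{E:value} and Lemma
\ref{L:coeff},
\begin{equation}\label{E:final}
L(M_\phi,n+1)
=\det\sum_{i\geq0}\frac{B(\ell_1)\cdots B(\ell_i)}{L_i^{n+1}}
=\det\sum_{i\geq0}\frac{(-1)^ib^{-i}}{L_i^n}
\begin{pmatrix}bF_{i-1}&F_i\\ b\gamma_{i-1}&\gamma_i\end{pmatrix}.
\end{equation}
Since $bF_{-1}=1$ and $\gamma_{-1}=0$, expanding the last determinant gives the
formula of Theorem~\ref{T:main}. \qed

\begin{remark}
The first equality in \eqref{E:final} holds in any rank. If
$\phi_\theta=\theta+a_1\tau+\dots+a_r\tau^r$ with all $a_j\in\Fq$ and
$a_r\neq0$, then $\tau$ acts on the basis $1,\tau,\dots,\tau^{r-1}$ of the
$t$-motive $M_\phi=K[\tau]$ through a companion matrix $B(t-\theta)$. Here
$B(x)\in\Mat_r(\Fq[x])$ has degree one and $\det B(x)\in\Fq^\times x$. The proof
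of Lemma \ref{L:local} and the application of Theorem \ref{T:product} use
nothing else about $B$. The result may be compared with \cite[Thm.~1.11]{GG}.
\end{remark}

\end{document}
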